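# Taylor expansion over arbitrary partial rigs, and the free exponential of Köthe spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tasson and Walch construct web models of linear logic with a coherent Taylor expansion over partial commutative rigs that have an absolute value. We remove this hypothesis: every partial commutative rig is the rig of scalars of a model of classical linear logic with a unique Taylor expansion. Under a condition met by all their examples, the web category itself has cofree cocommutative comonoids. In particular, Köthe spaces have a free exponential, although Geoffroy, Tasson and Walch have shown that their usual exponential is not free. We compute this free exponential explicitly.

## 1. Introduction

All index sets and webs are countable. A *partial commutative monoid* (PCM) [H] is a nonempty set with a partial sum on families, subject to two axioms.

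- A one-element family sums to its element.
- If a summable family is partitioned into possibly empty blocks, then each block is summable, and the block sums are summable with the same total.

A PCM is *strong* if the converse of the second axiom also holds. In any PCM, subfamilies of summable families are summable, and sums are unaffected by reindexing or by inserting the empty sum $0$.

A *partial commutative rig* (PCR) is a PCM with a commutative monoid multiplication such that $(\sum_i x_i)(\sum_j y_j)=\sum_{i,j}x_iy_j$ whenever the left side is defined. We assume $1\ne0$. A *unit* is an invertible element.

### 1.1 Previous results

Ehrhard and Walch [EW] introduced coherent Taylor expansion for strong PCMs, and proved that it exists in representable Lafont categories. A category is *Lafont* if every object has a cofree cocommutative comonoid, called its *free exponential*. Tsukada and Asada [TA] obtained Lafont models from modules over strong PCRs. Strong PCMs exclude negative coefficients.

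Tasson and Walch [TW] extended the axioms of Taylor expansion to all PCMs. Their main theorem gives web models with Taylor expansion over *absolute* PCRs. These are the PCRs with a multiplicative absolute value, valued in a strong PCR, that detects summability. They conjectured that the standard exponential of these models is always free.

Freeness was known for several models, including finiteness spaces [MTT] and probabilistic coherence spaces [CEPT]. Geoffroy, Tasson and Walch [GTW] gave a criterion for a given exponential to be free, and refuted the conjecture for Köthe spaces. They phrase this as "Köthe spaces are not Lafont". Their criterion tests the standard exponential, and we show that a different exponential is free.

### 1.2 Setting

**Definition.** A *gauge* on a PCR $R$ consists of a strong PCR $G$, a preorder $\preceq$ on $G$, a map $|\cdot|:R\to G$ and a subset $B\subseteq G$, satisfying the following.

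- **(G1)** We have $0\preceq g$ for all $g$, and $g\preceq0$ only if $g=0$. If $g\preceq h$ then $kg\preceq kh$. If $g_i\preceq h_i$ and $\sum h_i$ exists, then $\sum g_i$ exists and $\sum g_i\preceq\sum h_i$.
- **(G2)** We have $|1|=1$, $|rs|=|r||s|$, and $|r|=0$ iff $r=0$. A family $(r_i)$ is summable iff $(|r_i|)$ is, and then $|\sum r_i|\preceq\sum|r_i|$.
- **(G3)** The set $B$ is downward closed and contains a unit, and $wBB\subseteq B$ for some unit $w$.

A PCR is absolute in the sense of [TW] when (G2) can be met with the algebraic preorder: $g\le h$ iff $g+k=h$ for some $k$. This preorder satisfies (G1).

For $x,y\in G^I$, write $x\perp y$ if $\langle x,y\rangle=\sum_a x_ay_a$ exists and lies in $B$. A set $F\subseteq G^I$ is a *covering* if, for each $a\in I$, some $x\in F$ has $x_a$ a unit.

A *space* $X$ is a web $I_X$ with a set of *points* $PX=(PX)^{\perp\perp}\subseteq G^{I_X}$ such that $PX$ and $(PX)^\perp$ are coverings. Put
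$$X^\perp=(I_X,(PX)^\perp),\qquad X\otimes Y=\big(I_X\times I_Y,\{x\otimes y:x\in PX,\ y\in PY\}^{\perp\perp}\big),$$
and $X\multimap Y=(X\otimes Y^\perp)^\perp$.

The *web category* $\mathbf W$ has spaces as objects. Its morphisms $X\to Y$ are the $R$-matrices $s$ with $|s|\in P(X\multimap Y)$, where $|s|$ is taken entrywise. For the algebraic preorder this is the category of [TW].

Let $M(X)$ be the set of finite multisets over $I_X$. For $m=[a_1,\dots,a_n]$, put $\deg m=n$ and $x^m=x_{a_1}\cdots x_{a_n}$. Put $x^!=(x^m)_m$. We use three conditions on a gauge.

- **(U)** If $x\in PX$ and $x^m\neq0$, then some $y\in PX$ has $y_a$ a unit for all $a\in m$.
- **(T1)** There are units $u,v$ such that $ub+vb'$ exists and lies in $B$ for all $b,b'\in B$.
- **(T2)** For each $g\ne0$ there is a unit $u\preceq g$.

A gauge is *tame* if it satisfies (T1) or (T2). All the examples of [TW] are tame. Coherence spaces satisfy (T2). Relations, weighted relations, probabilistic coherence spaces, finiteness spaces and Köthe spaces satisfy (T1).

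The conditions on units in (G3), and condition (U), are not stated in [TW]. Section 7 shows that the construction there needs them.

### 1.3 New results

A *model* is a $*$-autonomous category with countable products and a linear exponential comonad. Representability and Taylor expansions are recalled in Section 2.

**Theorem A (arbitrary coefficients).** Every PCR $R$ has a canonical gauge, for which $\mathbf W(\mathbf1,\mathbf1)=R$ as a PCR.

For every gauge, $\mathbf W$ is a representable $*$-autonomous category with countable products. It embeds fully in a representable model that has exactly one Taylor expansion. The embedding preserves tensor, duality and countable products, and it preserves and reflects sums.

In particular, every PCR is the PCR of scalars of a model with Taylor expansion.

**Theorem B (exponentials on the web category itself).**

1. Under (U), the standard exponential $!_s$ makes $\mathbf W$ a model with exactly one Taylor expansion.
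2. If the gauge is tame, then (U) holds and $\mathbf W$ is Lafont. Its free exponential $!_f$ also has exactly one Taylor expansion.

The canonical gauge is tame if the concatenation of any two summable families of $R$ is summable. It is also tame if every nonzero element of $R$ is invertible. So Theorem B applies to every commutative unital Banach algebra with norm-convergent sums. Such a PCR need not be absolute (Proposition 8).

A gauge is *of Köthe type* if $B=G$, finite sums in $G$ are total, (T2) holds, and $1+1+\cdots$ is undefined. Köthe spaces [E1] are the case $R=\mathbb R$, $G=B=\mathbb R_{\ge0}$. Finiteness spaces [E2] and the canonical gauge of $\mathbb Q_p$ are other examples.

Call $T\subseteq I_X$ *thin* if it meets the support of every point of $X$ in a finite set. For $z\in G^{M(X)}$, put $z^{(n)}_{a_1,\dots,a_n}=z_{[a_1,\dots,a_n]}$. Let $\operatorname{var}(z)$ be the set of all $a$ that occur in some $m$ with $z_m\ne0$.

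**Theorem C (explicit formula).** For a gauge of Köthe type, $!_fX$ has web $M(X)$. A vector $z$ is a point of $!_fX$ if and only if

1. $z^{(n)}\in P(X^{\otimes n})$ for every $n$, and
2. $\operatorname{var}(z)$ has no infinite thin subset.

## 2. A criterion for Taylor expansion

All comonoids are cocommutative. We use the following definitions and results from [TW, §6], which extend those of [EW].

Let $\mathcal L$ be symmetric monoidal closed, with zero morphisms that are absorbing for $\otimes$. It is *representable* if it has

- an object $D$, jointly epic maps $e_i:\mathbf1\to D$ for $i\in\mathbb N$, and a map $d:\mathbf1\to D$;
- PCM structures on its hom-sets, whose empty sums are the zero morphisms;

subject to the following condition. An $\mathbb N^n$-indexed family in $\mathcal L(X,Y)$ is summable iff it has the form $\big(h(X\otimes e_{i_1}\otimes\dots\otimes e_{i_n})\big)$ for some $h:X\otimes D^{\otimes n}\to Y$. Its sum is then $h(X\otimes d^{\otimes n})$.

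In this situation $D$ is a bicommutative bimonoid with unit $d$ and
$$\varepsilon e_i=\delta_{i0},\qquad \Delta e_n=\sum_{i+j=n}e_i\otimes e_j,\qquad \mu(e_i\otimes e_j)=\delta_{ij}e_i .$$

Let $S=D\multimap-$ and let $!$ be an exponential. A *Taylor expansion* is an analytic Taylor expansion $!S\Rightarrow S!$ in the sense of [TW]. These are in bijection with the *analytic coalgebras* ([EW, Cor. 222], [TW, §6]). An analytic coalgebra is a $!$-coalgebra structure $\partial:D\to{!D}$ for which $\varepsilon,\Delta,d,\mu,e_0$ are coalgebra morphisms.

**Lemma 1.** Let $\mathcal L$ be representable with finite products. Let $\mathcal C$ be a full subcategory of its comonoids that contains $\mathbf1$ and $(D,\varepsilon,\Delta)$ and is closed under $\otimes$. Suppose the forgetful functor $U:\mathcal C\to\mathcal L$ has a right adjoint $E$. Then $!=UE$ is a linear exponential comonad with exactly one Taylor expansion.

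*Proof.* The tensor is the cartesian product of $\mathcal C$, and $U$ is strong symmetric monoidal. So $U\dashv E$ is a linear–non-linear adjunction. We use three standard consequences [M, §7]: $!$ is a linear exponential comonad; the comparison functor $K:\mathcal C\to\mathcal L^!$ is strong monoidal; and $\otimes$ is the cartesian product of the category of coalgebras $\mathcal L^!$.

For existence we argue as [EW] do in the Lafont case. The maps $\varepsilon,\Delta,d,\mu$ are comonoid morphisms by the bimonoid laws and cocommutativity. So is $e_0$, by the displayed formulas. Applying $K$ shows that $KD$ is an analytic coalgebra.

Now let $\partial$ be any analytic coalgebra. In a cartesian category each object has exactly one comonoid structure, and every morphism preserves it. On $(D,\partial)$ this structure is $(\varepsilon,\Delta)$, since these are coalgebra morphisms. On $(!D,\mathrm{dig})=KED$ it is the structure of $ED$. The coalgebra morphism $\partial:(D,\partial)\to(!D,\mathrm{dig})$ is therefore a morphism $D\to ED$ of $\mathcal C$. It satisfies $\mathrm{der}\circ\partial=\mathrm{id}$, and the adjunction allows only one such morphism. ∎

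## 3. Gauges and the web category

**Proposition 2.** Every PCR $R$ has a gauge with $B=G$.

*Proof.* Let $G$ be the set of summable families of nonzero elements of $R$, taken up to bijection of index sets. We delete zero entries whenever they arise.

A family of elements of $G$ is summable if its concatenation is summable in $R$, and its sum is that concatenation. Concatenation is associative, and subfamilies of summable families are summable. Hence $G$ is a strong PCM.

Define $(r_i)_i\cdot(s_j)_j=(r_is_j)_{i,j}$, which is summable because $R$ is a PCR. This product is associative and commutative, has identity $(1)$, and distributes over concatenation. So $G$ is a strong PCR.

For $h=(r_i)_{i\in I}$, declare $g\preceq h$ if $g=(\sum_{i\in I_k}r_i)_k$ for some pairwise disjoint subsets $I_k\subseteq I$. Every family obtained from $h$ in this way is summable, and $\preceq$ is a preorder, by the partition axiom of $R$. The empty family is below every $g$, and only the empty family is below it. Distributivity in $R$ gives compatibility with multiplication. Taking the disjoint union of the systems of blocks gives compatibility with sums. This proves (G1).

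Let $|r|$ be the one-element family $(r)$, which is empty if $r=0$. The triangle inequality is the case of a single block, and the rest of (G2) holds by definition. Condition (G3) is trivial for $B=G$. ∎

This is the *canonical gauge*. If summable families are closed under binary concatenation, it satisfies (T1) with $u=v=1$. If all nonzero elements of $R$ are invertible, it satisfies (T2).

Now fix any gauge. For a matrix $s$ and a vector $x$, put $(sx)_b=\sum_as_{a,b}x_a$. Write $e_a$ for the basis vectors. By (G1) and (G3), every set $F^\perp$ is downward closed. A set $F$ *generates* $X$ if it is a covering and $F^{\perp\perp}=PX$.

The next lemma is the predual characterization of [TW].

**Lemma 3.** Let $F\subseteq G^I$ and $H\subseteq G^J$ be coverings, and let $s\in G^{I\times J}$. The following are equivalent.

1. $s\perp x\otimes y$ for all $x\in F$ and $y\in H$.
2. For all $x\in F$, the vector $sx$ exists and lies in $H^\perp$.
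3. $s\perp x\otimes y$ for all $x\in F^{\perp\perp}$ and $y\in H^{\perp\perp}$.

*Proof.* Suppose $sx$ exists. Since $G$ is strong, $\langle sx,y\rangle$ exists iff $\langle s,x\otimes y\rangle$ does, and they are equal.

Assume (1), fix $x\in F$ and $b\in J$, and choose $y\in H$ with $y_b$ a unit. The subfamily $(s_{a,b}x_ay_b)_a$ is summable. Multiplying by $y_b^{-1}$ shows that $(sx)_b$ exists. Hence (1) and (2) are equivalent.

Condition (2) is unchanged when $H$ is replaced by $H^{\perp\perp}$, so the same is true of (1). By symmetry we may also replace $F$ by $F^{\perp\perp}$. ∎

We will use the resulting test repeatedly: *an $R$-matrix $s$ is a morphism $X\to Y$ iff $|s|x$ exists and lies in $PY$ for all $x$ in some generating set of $X$.*

**Proposition 4.** The category $\mathbf W$ is $*$-autonomous and has countable products.

*Proof. Objects.* The tensor unit $\mathbf1$ has a one-element web and is generated by $\{1\}$. Its dual $\bot$ has point set $B$, which is a covering by (G3).

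The points of $X\otimes Y$ clearly form a covering. For its dual, fix $(a,b)$. Since $(PX)^\perp$ and $(PY)^\perp$ are downward closed coverings, there are units $u,v$ with $ux_a\in B$ and $vy_b\in B$ for all points $x,y$. Then $wuv\,e_{(a,b)}$ is orthogonal to every $x\otimes y$. Thus $X\otimes Y$ is a space. By Lemma 3, tensors of generating sets generate it.

*Composition.* Let $s:X\to Y$ and $t:Y\to Z$ be morphisms, and let $x\in PX$. Since $|t|(|s|x)$ exists, the family $(x_a|s_{a,b}||t_{b,c}|)_{a,b}$ is summable for each $c$. Choosing $x_a$ to be a unit shows that the matrix product $|t||s|$ exists. Regrouping gives $(|t||s|)x=|t|(|s|x)$. By (G2), $ts$ exists and $|ts|\preceq|t||s|$, so $ts$ is a morphism.

For a third morphism $r$, the same argument shows that $(s_{a,b}t_{b,c}r_{c,c'})_{b,c}$ is summable in $R$. Both bracketings of $rts$ are regroupings of this sum, so composition is associative.

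*Monoidal structure.* The Kronecker product of morphisms is a morphism, by the test applied to the points $x\otimes x'$. It is functorial by the distributivity axiom of $R$. The associators, unitors and symmetries are bijections of webs that match generating sets.

Transposition is a contravariant involution. The sets $\mathbf W(X\otimes Y,Z^\perp)$ and $\mathbf W(X,(Y\otimes Z)^\perp)$ both consist of the arrays $s$ with $|s|\perp x\otimes y\otimes z$ for all points $x,y,z$. This identification is natural, so $\mathbf W$ is $*$-autonomous.

*Products.* The product of the $X_i$ has web $\bigsqcup_i I_{X_i}$ and point set $\prod_iPX_i=\big(\bigcup_i(PX_i)^\perp\big)^\perp$. Its universal property follows from the test. ∎

Let $D_I$ be the space with web $I$ generated by the all-ones vector $d_I$. It is a space because $B$ contains a unit. Put $D=D_{\mathbb N}$ and $\mathbf0=D_\emptyset$. By Lemma 3, $D^{\otimes n}=D_{\mathbb N^n}$.

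A partial function $\varphi:J\rightharpoonup I$ gives a $0/1$ matrix $\varphi^*$ whose $(i,j)$ entry is $1$ iff $\varphi(j)=i$. It is a morphism $D_I\to D_J$, since $|\varphi^*|d_I\preceq d_J$. In particular $e_i$ and $d_I$ are morphisms $\mathbf1\to D_I$.

**Lemma 5.** Let $A:\mathbf W^{op}\to\mathbf{Set}$ be a functor. Suppose $A(\mathbf0)$ is a singleton and the maps $A(e_i):A(D)\to A(\mathbf1)$ are jointly injective. Call $(f_i)_{i\in I}$ summable if it has a witness $h\in A(D_I)$ with $A(e_i)h=f_i$ for all $i$, and define its sum to be $A(d_I)h$. This makes $A(\mathbf1)$ a PCM.

*Proof.* We first show that witnesses are unique. An injection $\iota:I\to\mathbb N$ gives a split epimorphism $\iota^*:D\to D_I$. Each $\iota^*e_n$ either equals some $e_i$ or factors through $\mathbf0$. So two witnesses of the same family have the same image under $A(\iota^*)$, which is injective.

The one-element axiom is clear. Let $(I_k)_{k\in K}$ be a partition of $I$, with associated map $\pi:I\to K$. Let $j_k:D_{I_k}\to D_I$ be the inclusion matrices. Then
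$$j_ke_i=e_i,\qquad \pi^*e_k=j_kd_{I_k},\qquad \pi^*d_K=d_I .$$
Hence $A(j_k)h$ witnesses the $k$-th block, and $A(\pi^*)h$ witnesses the family of block sums, with the same total. ∎

Apply Lemma 5 to $A=\mathbf W(X\otimes-,Y)$. Since $D^{\otimes n}=D_{\mathbb N^n}$, it shows that **$\mathbf W$ is representable**.

By currying and testing on $d_I$, a family $(f_i)$ is summable iff $\sum_i|f_i|$ exists and lies in $P(X\multimap Y)$. Its sum is computed entrywise. This is the summation used in [TW]. When $B=G$ we have $P\mathbf1=G$, so $\mathbf W(\mathbf1,\mathbf1)=R$ as a PCR by (G2).

## 4. Proof of Theorem B

Vectors and matrices indexed by a subset of $M(X)$ are extended by zero.

Let $(C,\varepsilon,\Delta)$ be a comonoid and let $f:C\to X$. Put
$$f^{(n)}=f^{\otimes n}\Delta^{(n)}:C\to X^{\otimes n},$$
where $\Delta^{(n)}$ is the $n$-fold comultiplication and $f^{(0)}=\varepsilon$. This morphism is invariant under permutations of the factors. So we can define a matrix $\hat f\in R^{I_C\times M(X)}$ by
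$$\hat f_{c,[a_1,\dots,a_n]}=f^{(n)}_{c,(a_1,\dots,a_n)} .$$
The identity $f^{(p+q)}=(f^{(p)}\otimes f^{(q)})\Delta$ reads
$$\hat f_{c,m+m'}=\sum_{c',c''}\Delta_{c,(c',c'')}\,\hat f_{c',m}\,\hat f_{c'',m'}. \tag{1}$$
For $x\in PC$, the vector $|\hat f|x$ exists, and
$$(|\hat f|x)^{(n)}=|f^{(n)}|x\in P(X^{\otimes n}). \tag{2}$$

Call a space $E$ *monomial over $X$* if the following two conditions hold.

- Its web is a subset of $M(X)$ that contains $[\,]$ and every $[a]$ and is closed under submultisets.
- The $0/1$ matrices defined by
$$\mathrm{wk}\,z=z_{[\,]},\qquad(\mathrm{der}\,z)_a=z_{[a]},\qquad(\mathrm{ctr}\,z)_{m,m'}=z_{m+m'}$$
are morphisms from $E$ to $\mathbf1$, $X$ and $E\otimes E$ respectively.

Then $(E,\mathrm{wk},\mathrm{ctr})$ is a comonoid, by the monoid laws for addition of multisets.

Part (a) of the next lemma is a version of [GTW, Lemma 28 and Theorem 32].

**Lemma 6.**

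(a) Let $E$ be monomial over $X$. A morphism $h:C\to E$ is a comonoid morphism with $\mathrm{der}\,h=f$ iff $h=\hat f$.

(b) Let $F\subseteq G^{M(X)}$ satisfy $z^{(n)}\in P(X^{\otimes n})$ for all $z\in F$ and all $n$. Then for each $m$ there is a unit $u$ with $ue_m\in F^\perp$.

*Proof.* (a) The entry of $\mathrm{der}^{(n)}$ at $(m,(a_1,\dots,a_n))$ is $1$ if $m=[a_1,\dots,a_n]$ and $0$ otherwise. A comonoid morphism $h$ with $\mathrm{der}\,h=f$ satisfies $\mathrm{der}^{(n)}h=f^{(n)}$ for all $n$, so $h=\hat f$. Conversely, if $h=\hat f$, then $\mathrm{wk}\,h=\varepsilon$ and $\mathrm{der}\,h=f$, and (1) gives $\mathrm{ctr}\,h=(h\otimes h)\Delta$.

(b) Write $m=[a_1,\dots,a_n]$. Choose a unit $u$ with $ue_{(a_1,\dots,a_n)}\in(P(X^{\otimes n}))^\perp$. ∎

### 4.1 The standard exponential

Assume (U). As in [TW], the web of $!_sX$ consists of the multisets $m$ such that some point of $X$ has unit coordinates throughout $m$. Its points are generated by the vectors $x^!$ with $x\in PX$.

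By (U), these vectors vanish outside the web. They form a covering, and $(x^!)^{(n)}=x^{\otimes n}$. So $!_sX$ is a space by Lemma 6(b). It is monomial because
$$\mathrm{wk}\,x^!=1,\qquad\mathrm{der}\,x^!=x,\qquad\mathrm{ctr}\,x^!=x^!\otimes x^! .$$

Let $\mathcal C$ consist of the comonoids $C$ that are generated by their points $x$ satisfying
$$|\varepsilon|x\preceq1,\qquad|\Delta|x\preceq x\otimes x. \tag{3}$$
It contains $\mathbf1$ and every $!_sX$. It contains $D$, using $x=d_{\mathbb N}$. It is closed under $\otimes$, since tensors of points satisfying (3) again satisfy (3).

Let $C\in\mathcal C$, let $f:C\to X$, and let $x$ satisfy (3). Induction on $n$, using $f^{(n+1)}=(f\otimes f^{(n)})\Delta$, gives $|f^{(n)}|x\preceq(|f|x)^{\otimes n}$. That is,
$$|\hat f|x\preceq(|f|x)^! .$$
If $m$ is outside the web of $!_sX$, the right side vanishes at $m$. Choosing $x_c$ to be a unit then gives $\hat f_{c,m}=0$. The same inequality shows that $\hat f$ is a morphism $C\to{!_sX}$.

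By Lemma 6(a), $!_s$ is right adjoint to the forgetful functor $\mathcal C\to\mathbf W$. Lemma 1 now proves Theorem B(1).

The resulting structure is that of [TW]. For instance, $!_st=\widehat{t\circ\mathrm{der}}$ has entries
$$(!_st)_{m,[b_1,\dots,b_n]}=\sum_{(a_1,\dots,a_n):\,[a_1,\dots,a_n]=m}t_{a_1,b_1}\cdots t_{a_n,b_n}. \tag{4}$$
The analytic coalgebra is $\widehat{\mathrm{id}_D}$. Its entry at $(n,[i_1,\dots,i_k])$ is $1$ if $n=i_1+\dots+i_k$ and $0$ otherwise.

### 4.2 Tameness implies (U)

Assume (T2). If $x^m\neq0$, choose a unit $y_a\preceq x_a$ for each $a\in m$, and put $y_a=0$ elsewhere. Then $y\preceq x$, so $y$ is a point.

Assume (T1). If $x,x'\in PX$ have disjoint supports, then $ux+vx'\in PX$. Indeed, for every $y\in(PX)^\perp$,
$$\langle ux+vx',y\rangle=u\langle x,y\rangle+v\langle x',y\rangle\in B .$$
Each $e_a$ has a unit multiple in $PX$. By induction, every finite subset of $I_X$ is the support of a point whose nonzero coordinates are units. So (U) holds, and the web of $!_sX$ is all of $M(X)$.

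### 4.3 The free exponential

Assume the gauge is tame. We generate $!_fX$ by the images of all comonoids at once. Put
$$F_X=\{z\in G^{M(X)}:\ z\preceq|\hat f|x\ \text{ for some comonoid }C,\ f:C\to X,\ x\in PC\}.$$
Let $N$ be the union of the supports of the members of $F_X$. Since each $PC$ is a covering, $m\in N$ iff $\hat f_{c,m}\ne0$ for some $C$, $f$ and $c$.

By (1), $N$ is closed under submultisets. Taking $C={!_sX}$ and $f=\mathrm{der}$ shows that $F_X$ contains every $x^!$. In particular, $N$ contains $[\,]$ and every $[a]$.

The set $F_X$ is a covering of $N$. Under (T1), the vectors $x^!$ already cover $M(X)$. Under (T2), if $z\in F_X$ and $z_m\ne0$, then $ue_m\in F_X$ for a unit $u\preceq z_m$. The orthogonal of $F_X$ is a covering by (2) and Lemma 6(b). Hence
$$!_fX=(N,F_X^{\perp\perp})$$
is a space. By construction, every $\hat f$ is a morphism $C\to{!_fX}$.

We check on $F_X$ that $!_fX$ is monomial. By monotonicity it suffices to consider $z=|\hat f|x$. For $\mathrm{wk}$ and $\mathrm{der}$, use (2) with $n=0$ and $n=1$.

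For $\mathrm{ctr}$, consider the morphism $g=(\hat f\otimes\hat f)\Delta:C\to{!_fX}\otimes{!_fX}$. By (1), $g_{c,(m,m')}=\hat f_{c,m+m'}$. Taking absolute values entrywise gives
$$\mathrm{ctr}\,(|\hat f|x)=|g|x\in P(!_fX\otimes{!_fX}).$$
Cancellation in $R$ causes no difficulty here, because contraction only reindexes coordinates.

By Lemma 6(a), $\hat f$ is the unique comonoid morphism $C\to{!_fX}$ lifting $f$. So $\mathbf W$ is Lafont. Lemma 1, applied to the category of all comonoids, completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

The support arguments below are modelled on finiteness spaces [E2, MTT].

Fix a gauge of Köthe type. It satisfies (T1), so $!_fX$ has web $M(X)$. Since $B=G$ and finite sums are total, every finitely supported vector is a point, and finite sums of points are points. By (T2) and (G1), a product of nonzero elements of $G$ is nonzero. We need two further facts.

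**(K1)** *If $g_k\neq0$ for all $k\in\mathbb N$, there are $t_k$ such that $(t_kg_k)_k$ is not summable.*

Choose units $u_k\preceq g_k$ and put $t_k=u_k^{-1}$. Then $1\preceq t_kg_k$, and $1+1+\cdots$ is undefined.

**(K2)** *If $T\subseteq I_Y$ meets the support of each member of a generating set of $Y$ in a finite set, then $T$ is thin.*

Every vector supported on $T$ is orthogonal to the generating set, and hence to all of $PY$. By (K1), no point can then have infinitely many nonzero coordinates in $T$.

Let $Z$ be the set of vectors satisfying conditions 1 and 2 of Theorem C.

**Step 1: $P(!_fX)\subseteq Z$.** Let $z\in P(!_fX)$. Applying $\mathrm{der}^{(n)}$ gives condition 1.

Suppose $T\subseteq\operatorname{var}(z)$ is infinite and thin. For each $a\in T$, choose $m_a$ with $z_{[a]+m_a}\neq0$. The infinite set $T'=\{(a,m_a):a\in T\}$ meets the support of each generator $x\otimes z'$ of $X\otimes{!_fX}$ in a finite set. So $T'$ is thin by (K2). But $T'$ lies in the support of the point $(\mathrm{der}\otimes\mathrm{id})\,\mathrm{ctr}\,z$, a contradiction.

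In particular, $Z$ is a covering and contains every $x^!$.

**Step 2: a degree bound.** *Let $H\in G^{M(X)\times M(X)}$ be orthogonal to $z\otimes z'$ for all $z,z'\in Z$. Let $V\subseteq I_X$ have no infinite thin subset. Then $\deg m+\deg m'$ is bounded on the pairs of multisets over $V$ with $H_{m,m'}\ne0$.*

We use the following observation.

(†) A vector supported on multisets over $V$ of pairwise distinct degrees belongs to $Z$.

Indeed, each of its components $z^{(n)}$ has finite support, and its variables lie in $V$.

Suppose the bound fails. By symmetry and passage to subsequences, there are pairs $(m_k,m'_k)$ over $V$ such that $H_{m_k,m'_k}\ne0$, the sequence $\deg m_k$ is strictly increasing, and $\deg m'_k$ is strictly increasing or constant.

We claim that, after passing to a further subsequence, some $z'\in Z$ is nonzero at every $m'_k$. If $\deg m'_k$ is strictly increasing, this follows from (†).

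Otherwise write $m'_k=[a_{k,1},\dots,a_{k,n}]$. For $j=1,\dots,n$ in turn, we pass to a subsequence along which all the $a_{k,j}$ lie in the support of one point $x_j$. If some value $a$ occurs infinitely often, take $x_j=e_a$. If not, the values form an infinite subset of $V$. This subset is not thin, so some point $x_j$ has infinitely many of them in its support. Now $z'=(x_1+\dots+x_n)^!$ is nonzero at all the remaining $m'_k$. This proves the claim.

By (K1), choose $t_k$ such that $(t_kH_{m_k,m'_k}z'_{m'_k})_k$ is not summable. By (†), the vector $z=\sum_kt_ke_{m_k}$ lies in $Z$. Then $\langle H,z\otimes z'\rangle$ has a subfamily that is not summable, a contradiction.

**Step 3: $Z\subseteq P(!_fX)$.** By Step 1 and Lemma 6(b), $E=(M(X),Z^{\perp\perp})$ is a space generated by $Z$. We show that it is monomial. Condition 1 shows that $\mathrm{wk}$ and $\mathrm{der}$ are morphisms.

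For $\mathrm{ctr}$, let $z\in Z$ and $H\in(P(E\otimes E))^\perp$. We must show that
$$\sum_{m,m'}H_{m,m'}\,z_{m+m'}$$
exists. By Step 2 with $V=\operatorname{var}(z)$, the nonzero terms have only finitely many bidegrees $(p,q)$. Since $G$ is strong and finite sums are total, it suffices to treat one bidegree.

Choose an ordering of each multiset of degree $p$ or $q$. Define $\tilde H\in G^{I_X^{p+q}}$ to be $H_{m,m'}$ at the concatenation of the chosen orderings of $m$ and $m'$, and $0$ elsewhere.

Let $x_1,\dots,x_{p+q}\in PX$ and put $x=\sum_jx_j$. Then $x_1\otimes\dots\otimes x_{p+q}\preceq x^{\otimes(p+q)}$. Moreover, $\langle\tilde H,x^{\otimes(p+q)}\rangle$ exists, because it is a subsum of $\langle H,x^!\otimes x^!\rangle$. Hence $\tilde H$ is orthogonal to a generating set of $X^{\otimes(p+q)}$. By condition 1, $\langle\tilde H,z^{(p+q)}\rangle$ exists, and this is exactly the part of bidegree $(p,q)$.

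So $E$ is monomial, and in particular it is a comonoid. For $\mathrm{der}:E\to X$, the matrix $\widehat{\mathrm{der}}$ is the identity. Therefore $Z\subseteq F_X\subseteq P(!_fX)$. ∎

**Examples.**

- Suppose a Köthe space $X$ has a point of full support, as $\mathbb R^n$, $\ell^1$ and $\ell^\infty$ do. Then condition 2 is vacuous, and $!_fX$ is the product of the spaces of symmetric tensors. For example, $!_f\mathbf1=\mathbb R^{\mathbb N}$.
- For the space of finitely supported sequences, every set is thin. Condition 2 then says that $z$ involves finitely many variables, which does not follow from condition 1.
- In any nonzero Köthe space, $\sum_nn!\,e_{n[a]}$ is a point of $!_fX$. It is not a point of $!_sX$, since it is not orthogonal to the exponential series $\sum_ne_{n[a]}/n!$. This recovers the negative result of [GTW], at every nonzero object.
- In finiteness spaces, condition 2 says that $\operatorname{var}(z)$ is finitary, and it implies condition 1. We recover the known freeness of Ehrhard's exponential.

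## 6. Proof of Theorem A

Section 3 proves everything except the embedding. We construct it for an arbitrary gauge, following Barr's method [B1] of applying the Chu construction to a locally presentable category. We use four published results.

1. In a presheaf category, the full subcategory of objects orthogonal to a given set of morphisms is reflective and locally presentable [AR, Thm. 1.39].
2. Suppose a reflective subcategory of a symmetric monoidal closed category contains $[A',A]$ whenever it contains $A$, for every $A'$. Then it is symmetric monoidal closed, with the same internal hom and a strong monoidal reflector [D].
3. A locally presentable symmetric monoidal closed category has cofree cocommutative comonoids [B1, P].
4. For such a category $\mathcal V$ and any object $k$, the category $\mathrm{Chu}(\mathcal V,k)$ is $*$-autonomous and complete. The functor $J:A\mapsto(A,[A,k])$ is fully faithful and strong symmetric monoidal. Its right adjoint $\Gamma$ takes the first component [B1, B2].

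**A category of presheaves.** Since webs are countable, $\mathbf W$ is essentially small. Give its presheaf category the Day convolution, and let $y$ be the Yoneda embedding. Let $\mathcal V$ consist of the presheaves $A$ such that

- $A$ takes countable coproducts of $\mathbf W$ to products, and
- for each $X$, the maps $A(X\otimes e_i):A(X\otimes D)\to A(X)$ are jointly injective.

The first condition is orthogonality to the maps $\coprod_iyX_i\to y(\bigoplus_iX_i)$. The second is orthogonality to the codiagonals of the cokernel pairs of the maps $\coprod_{i\in\mathbb N}yX\to y(X\otimes D)$. So $\mathcal V$ is reflective and locally presentable. It contains every $yX$.

If $A\in\mathcal V$, then $[yY,A]=A(-\otimes Y)$ satisfies both conditions, because $-\otimes Y$ preserves coproducts and $\otimes$ is symmetric. Every $[A',A]$ is a limit of such presheaves, so it also lies in $\mathcal V$. Thus $\mathcal V$ is symmetric monoidal closed.

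The functor $y:\mathbf W\to\mathcal V$ is fully faithful and strong symmetric monoidal, and it preserves internal homs. It preserves countable coproducts by the first condition.

**The embedding.** Put $\mathcal K=\mathrm{Chu}(\mathcal V,y\bot)$ and $\Phi=Jy$. The functor $\Phi$ is fully faithful and strong symmetric monoidal. Since $\Phi X\cong(yX,y(X^\perp))$, it preserves duality. It preserves countable coproducts because $J$ is a left adjoint, and so by duality it preserves countable products.

In particular, $\Phi\mathbf0$ is a zero object. Tensoring preserves initial objects, so $\mathcal K$ has zero morphisms that are absorbing for $\otimes$.

**Sums.** For $Q,Q'\in\mathcal K$, the presheaf $A=\Gamma(Q\multimap Q')$ lies in $\mathcal V$, and
$$A(X)\cong\mathcal K(Q\otimes\Phi X,Q')$$
naturally in $X$. Hence the maps $\Phi e_i$ are jointly epic, and Lemma 5 makes $A(\mathbf1)\cong\mathcal K(Q,Q')$ a PCM. Its empty sum factors through $Q\otimes\Phi\mathbf0$, so it is the zero morphism.

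Since $(\Phi D)^{\otimes n}\cong\Phi D_{\mathbb N^n}$, the category $\mathcal K$ is representable with object $\Phi D$. In both $\mathbf W$ and $\mathcal K$, sums are defined by witnesses. As $\Phi$ is fully faithful and monoidal, it preserves and reflects sums.

**The exponential.** Let $\mathcal C$ consist of the comonoids of $\mathcal K$ isomorphic to $JC$ for some comonoid $C$ of $\mathcal V$. Since $J$ is fully faithful and strong monoidal, $\mathcal C$ contains $\mathbf1$ and $\Phi D$ and is closed under $\otimes$. Let $E$ be the cofree comonoid functor of $\mathcal V$. Then
$$\mathcal K(JC,Q)\cong\mathcal V(C,\Gamma Q)\cong\mathrm{Comon}(\mathcal V)(C,E\Gamma Q)\cong\mathcal C(JC,JE\Gamma Q),$$
naturally in $C$ and $Q$. So the forgetful functor $\mathcal C\to\mathcal K$ has a right adjoint, and Lemma 1 applies. ∎

## 7. The hypotheses

We first show that (G3) and (U) are already needed for the positive models on which [TW] is built.

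**Proposition 7.** Let $R=G$ be a strong PCR with its algebraic preorder, and let $B$ be downward closed.

(a) If $\mathbf1$ and $\bot\otimes\bot$ are spaces, then (G3) holds.

(b) If, in addition, formula (4) defines a functor on $\mathbf W$, then (U) holds.

*Proof.* (a) The duals of $\mathbf1$ and $\bot\otimes\bot$ have point sets $B$ and $\{t:tBB\subseteq B\}$. Both must contain a unit.

(b) Suppose $x\in PX$ and $x^m\ne0$, with $m$ outside the web of $!_sX$. Choose units $u_a$ with $u_ae_a\in(PX)^\perp$. The diagonal matrix $t=\mathrm{diag}(u_a)$ is a morphism from $X$ to the product $Y$ of $I_X$ copies of $\bot$.

The multiset $m$ lies in the web of $!_sY$, and column $m$ of $!_st$ is zero. View $x$ as a morphism $\mathbf1\to X$. Column $m$ of $!_s(tx)$ contains the entry $u^mx^m\neq0$. So $!_s(tx)\neq{!_st}\circ{!_sx}$. ∎

Both conditions can fail. For $G=\mathbb N$ with finite sums and $B=\{0,1,2\}$, condition (G3) fails. For $G=B=[0,1]$, with sums defined when they are at most $1$, the only unit is $1$, and the point $(\frac12,\frac12)$ of $\mathbf1\oplus\mathbf1$ violates (U). Theorem A still applies to this second example.

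Finally, the generalization from absolute values to gauges is strict, even within the scope of Theorem B.

**Proposition 8.** There is a commutative unital real Banach algebra $A$ whose PCR is not absolute. Here a family $(a_i)$ is summable when $\sum\|a_i\|<\infty$.

*Proof.* For $n\geq2$, take $\mathbb R[x_1,y_1,\dots,x_n,y_n]$ modulo the monomials of degree greater than $n$, with the $\ell^1$ norm on coefficients. Put
$$z_j=x_j+y_j,\qquad p=\prod_jz_j,\qquad p_i=\prod_{j\ne i}z_j .$$
The line $\mathbb Rp$ is an ideal. Let $A_n$ be the quotient by this ideal, with the quotient norm. Let $Q_n$ be the set of the $2^n$ monomials of $p$. In $A_n$ each of them has norm at most $1$, while
$$\|x_ip_i\|=\min_{\lambda\in\mathbb R}2^{n-1}(|1-\lambda|+|\lambda|)=2^{n-1}.$$
Let $A$ be the $\ell^\infty$-product of the $A_n$, and regard each $A_n$ as an ideal of $A$.

Suppose $|\cdot|$ is an absolute value on $A$ in the sense of [TW]. Fix $n$. The triangle inequality gives elements $k_j$ with $|x_j|+|y_j|=|z_j|+k_j$. Since $|z_i||p_i|=|p|=0$, we get
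$$k_i|p_i|=|x_ip_i|+|y_ip_i| .$$
Expand the product below, and keep only the terms with exactly one factor $k_i$:
$$\sum_{q\in Q_n}|q|=\prod_j(|z_j|+k_j)\ \ge\ \sum_ik_i|p_i|\ \ge\ \sum_i|x_ip_i| .$$

Put $t_n=2^{-n}n^{-2}$. The family $(t_nq)_{n\ge2,\,q\in Q_n}$ is summable in $A$. Multiply the last inequality by $|t_n1_A|$ and sum over $n$. By (G1) and (G2), the family $(t_nx_ip_i)_{n\ge2,\,i\le n}$ is summable in $A$. But the sum of its norms is $\sum_n1/(2n)=\infty$, a contradiction. ∎

We do not know whether (U) alone implies that $\mathbf W$ is Lafont. We also do not claim that the exponential of Section 6 is free.

## References

- [AR] J. Adámek, J. Rosický. *Locally Presentable and Accessible Categories.* Cambridge University Press, 1994.
- [B1] M. Barr. Accessible categories and models of linear logic. *J. Pure Appl. Algebra* 69 (1990).
- [B2] M. Barr. $*$-Autonomous categories and linear logic. *Math. Struct. Comput. Sci.* 1 (1991).
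- [CEPT] R. Crubillé, T. Ehrhard, M. Pagani, C. Tasson. The free exponential modality of probabilistic coherence spaces. FoSSaCS 2017.
- [D] B. Day. A reflection theorem for closed categories. *J. Pure Appl. Algebra* 2 (1972).
- [E1] T. Ehrhard. On Köthe sequence spaces and linear logic. *Math. Struct. Comput. Sci.* 12 (2002).
- [E2] T. Ehrhard. Finiteness spaces. *Math. Struct. Comput. Sci.* 15 (2005).
- [EW] T. Ehrhard, A. Walch. Coherent Taylor expansion as a bimonad. arXiv:2310.01907. Numbering as cited in [TW].
- [GTW] G. Geoffroy, C. Tasson, A. Walch. Characterization of free exponential by finitary approximants. arXiv:2612.05559.
- [H] P. Hines. A categorical analogue of the monoid semiring construction. arXiv:1305.7414.
- [M] P.-A. Melliès. Categorical semantics of linear logic. *Panoramas et Synthèses* 27 (2009).
- [MTT] P.-A. Melliès, N. Tabareau, C. Tasson. An explicit formula for the free exponential modality of linear logic. ICALP 2009; extended version in *Math. Struct. Comput. Sci.* 28 (2018).
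- [P] H.-E. Porst. On categories of monoids, comonoids, and bimonoids. *Quaestiones Math.* 31 (2008).
- [TA] T. Tsukada, K. Asada. Linear-algebraic models of linear logic as categories of modules over $\Sigma$-semirings. arXiv:2204.10589.
- [TW] C. Tasson, A. Walch. Absolute convergence and Taylor expansion in web based models of Linear Logic. arXiv:2603.25215.
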